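\documentclass[aps,onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{\bf Arbitrary Asymmetric Transmission of Wavepackets Through Saturable Nonlinear Oligomers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a finite segment of saturable nonlinear sites in a linear Schr\"odinger lattice and ask which transmission properties it can have for broad wavepackets. Earlier studies of this setting observed partial rectification in simulations. We prove that the left and right transmission coefficients of a Gaussian wavepacket can be made uniformly close to any two continuous functions of its amplitude with values in $[0,1]$. This holds on every compact window of positive amplitudes and at every carrier wavenumber inside the band. In particular, one oligomer can act as an almost ideal diode over an arbitrarily wide window, and it can do so for a whole compact family of pulse shapes. The results concern the full time-dependent lattice equation, hold for all large times, and require no stability assumption. The oligomers that we construct are long, and each of their sites is weakly nonlinear.
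\end{abstract}

\maketitle

\section{Introduction}

Nonlinearity allows a passive medium without magnetic bias to transmit waves differently in opposite directions. This possibility has been pursued in photonic crystals~\cite{konotop,biancalana}, acoustic superlattices~\cite{liang}, Bragg gratings~\cite{deng} and microresonators~\cite{yang}. Its limitations have also attracted attention. A single nonlinear resonator obeys a trade-off between transmission and operating range~\cite{sounas}, which two resonators can overcome~\cite{soric,yang}. Moreover, time reversal prevents a lossless device from blocking every backward signal while passing a forward one~\cite{fernandes}.

A basic lattice model of the effect was introduced by Lepri and Casati~\cite{casati}, who placed a few cubic sites in a linear chain. Saturable sites were treated in~\cite{assun} and by Law, D'Ambroise, Kevrekidis and Kip~\cite{law}. The latter authors computed the rectification of plane waves, found numerically that these waves are generically unstable, and then turned to Gaussian wavepackets. Their displayed wavepacket examples have rectification factors of modulus $0.18$ and $0.15$. Other simulations gave the pairs of transmission coefficients $(0.8,0.3)$ for a cubic dimer~\cite{casati} and $(0.67,0.13)$ for a saturable cubic-quintic dimer~\cite{wasay}. In continuous media, simulations have reached about $(0.9,0.05)$ for a flat-top pulse~\cite{biancalana} and a transmission ratio of $120$ for a soliton~\cite{deng}. All of these figures refer to tuned examples. They leave open how large the asymmetry can be, over which amplitudes it can be sustained, and whether the two transmission curves constrain each other.

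In this work we answer these questions for broad wavepackets in the model of~\cite{law}, with the number of sites left free. On any compact amplitude window, \emph{every} pair of continuous transmission curves can be approximated. The ideal diode is the special case in which the curves are the constants $1$ and $0$.

The construction combines self-phase modulation with a spectral filter. This combination is the principle of Mamyshev's regenerator~\cite{mamyshev}, and frequency conversion followed by filtering underlies the diodes of~\cite{konotop,liang}. Prescribed nonlinear responses have also been designed in multiport networks of limiters and couplers~\cite{reconf}. Two further ingredients are needed in a lossless chain with one fixed nonlinearity. First, we show that very weak reflectors allow the saturable law to imitate an \emph{arbitrary} intensity-dependent phase shift. Second, we choose this phase so that the instantaneous frequency records both the local intensity and its slope. A linear filter can then respond to these two quantities in any desired way.

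Section II presents the model and the results. In Section III we construct the components at the level of envelope equations. In Section IV we assemble them and follow the wavepacket on the lattice. Section V contains our conclusions, and the Appendix proves a decay estimate.

\section{The Model}

We study the chain of~\cite{law},
\begin{equation}\label{dnls}
i\dot\phi_n+\phi_{n+1}+\phi_{n-1}=\gamma_nF(\phi_n),\qquad F(w)=g(|w|^2)\,w,\qquad g(\rho)=\frac1{1+\rho},
\end{equation}
where the real numbers $\gamma_n$ vanish unless $1\le n\le N$. Solutions in $\ell^2$ are global and conserve $\sum_n|\phi_n|^2$. We fix a carrier wavenumber $k\in(0,\pi)$, with frequency $\omega(k)=-2\cos k$ and group velocity $c=2\sin k$. The leading dispersion has order $p=2$ if $k\ne\pi/2$ and $p=3$ if $k=\pi/2$.

A wavepacket with envelope $U$ and width $s$, launched at distance $d$ to the left of the oligomer, has the initial condition
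\begin{equation}\label{data}
\phi_n(0)=U\Big(-\frac{n+d}{s}\Big)e^{ikn}.
\end{equation}
For incidence from the right we use its mirror image under $n\mapsto N+1-n$. The respective transmission coefficients and the rectification factor are
\begin{equation}
\tau_+(t)=\frac{\sum_{n>N}|\phi_n(t)|^2}{\sum_n|\phi_n(t)|^2},\qquad
\tau_-(t)=\frac{\sum_{n<1}|\phi_n(t)|^2}{\sum_n|\phi_n(t)|^2},\qquad
f=\frac{\tau_+-\tau_-}{\tau_++\tau_-}.
\end{equation}

Let $\Sch$ be the Schwartz space on $\R$. We call a compact set $\K\subset\Sch\setminus\{0\}$ \emph{admissible} if, for each $U\in\K$, the intensity $\rho=|U|^2$ satisfies $\rho'\neq0$ almost everywhere on $\{\rho>0\}$. Every compact family of nonzero real-analytic Schwartz envelopes is admissible. Examples are Gaussians and hyperbolic secants with a range of amplitudes, widths and chirps.

\begin{theorem}\label{main}
Let $\K$ be admissible, let $A_\pm:(0,\infty)^2\to[0,1]$ be continuous, and let $\varepsilon>0$. There are a constant $C$ and a family of oligomers indexed by $s$, with $N\le Cs^p$, at most $Cs$ nonzero coefficients and $|\gamma_n|\le C/s$, having the following property. If the integer launch distances satisfy $d/s\to\infty$ and $d/s^2\to0$, then for all sufficiently large $s$,
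\begin{equation}\label{law}
\left|\tau_\pm(t)-\frac{\int\rho\,A_\pm(\rho,|\rho'|)\,d\theta}{\int\rho\,d\theta}\right|<\varepsilon
\qquad\text{for all }U\in\K\text{ and all }t\ge Cs^p .
\end{equation}
\end{theorem}

The same oligomer thus serves all envelopes in $\K$, and its two transmission laws are chosen independently. For the Gaussian $U=Ie^{-\theta^2}$ we have $\rho'=-4\theta\rho$, and hence $I=\sqrt\rho\,\exp(\rho'^2/16\rho^2)$ at every point. Given continuous functions $a_\pm$ on an interval, extend them by constants and take $A_\pm(\rho,q)=a_\pm\big(\sqrt\rho\,e^{q^2/16\rho^2}\big)$. This gives the first consequence.

\begin{corollary}[Arbitrary transmission curves]
Let $0<I_1<I_2$ and let $a_\pm:[I_1,I_2]\to[0,1]$ be continuous. For Gaussian wavepackets, the oligomers can be chosen so that $|\tau_\pm(t)-a_\pm(I)|<\varepsilon$ for all $I\in[I_1,I_2]$ and all $t\ge Cs^p$, once $s$ is large.
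\end{corollary}

The choice $A_+=1$, $A_-=0$ gives the second.

\begin{corollary}[Ideal diode]
For any admissible $\K$, the oligomers can be chosen so that $\tau_+>1-\varepsilon$, $\tau_-<\varepsilon$ and $f>1-2\varepsilon$ for all $U\in\K$ and all $t\ge Cs^p$, once $s$ is large.
\end{corollary}

The amplitude window cannot be unbounded. To see this, fix the oligomer and $s$, and multiply the initial data by $I$. Approximate $\phi(0)/I$ within $\delta$ in $\ell^2$ by the data of a free solution $P$ whose Fourier transform is smooth and vanishes near the band edges. Each $P_n(t)$ is then integrable in $t$. Since $|F|\le1/2$ and $\bar wF(w)$ is real, we have $\frac{d}{dt}\|\phi-IP\|^2\le I\sum_n|\gamma_nP_n|$. Thus $\|\phi/I-P\|^2\le\delta^2+O(1/I)$ for all $t$. Free propagation is mirror symmetric, so $\tau_+-\tau_-\to0$ as $I\to\infty$.

\section{Envelope Solutions}

\subsection{Coupled-Mode Equations}

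Let $\langle\cdot\rangle$ denote the mean over $n$, and put $\chi_n=\cos(2kn)/\langle\cos^2(2kn)\rangle$. For every $k\in(0,\pi)$,
\begin{equation}\label{means}
|\chi_n|\le2,\qquad \langle\chi_n\rangle=\langle e^{\pm2ikn}\rangle=0,\qquad \langle\chi_ne^{\pm2ikn}\rangle=1 .
\end{equation}
A \emph{block} is a pair of real functions $\beta,\kappa\in C_c^\infty(\R)$. Placing it at the site $m$ means setting
\begin{equation}\label{block}
\gamma_{m+n}=\frac cs\big[\beta(n/s)+\chi_n\kappa(n/s)\big]
\end{equation}
on its support. Here $\beta$ produces phase modulation, while $\kappa$ is a Bragg grating. In the variables $x=n/s$ and $z=ct/s$, the ansatz $\phi_{m+n}\approx e^{-i\omega t}(ue^{ikn}+ve^{-ikn})$ leads to
\begin{equation}\label{cme}
\begin{aligned}
i(u_z+u_x)&=\mathcal N_1:=\big\langle(\beta+\kappa\chi_n)F(u+ve^{-2ikn})\big\rangle,\\
i(v_z-v_x)&=\mathcal N_2:=\big\langle(\beta+\kappa\chi_n)F(v+ue^{2ikn})\big\rangle .
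\end{aligned}
\end{equation}
We justify this reduction in Section IV. For the corresponding results with cubic nonlinearity, see~\cite{gwh,su}.

Write $w=(u,v)$. The right-hand side $\mathcal N$ is smooth and commutes with constant phase rotations. Its derivatives in $w$ are bounded by constant multiples of $|\beta|+|\kappa|$. Its linear part is $\mathcal N^0=(\beta u+\kappa v,\ \beta v+\kappa u)$, and $\mathcal N-\mathcal N^0=O(|w|^3)$. Both the nonlinear and the linearized system satisfy
\begin{equation}\label{cons}
\partial_z|w|^2+\partial_x(|u|^2-|v|^2)=0 .
\end{equation}
We also have
\begin{equation}\label{exch}
\big|(\partial_z+\partial_x)|u|\big|\le2|\kappa||v|+2|\beta||u||v|^2,\qquad
\big|(\partial_z-\partial_x)|v|\big|\le2|\kappa||u|+2|\beta||v||u|^2 .
\end{equation}
Indeed, ${\rm Im}(\bar u\mathcal N_1)=\langle(\beta+\kappa\chi_n)\,g(|u+ve^{-2ikn}|^2)\,{\rm Im}(\bar uve^{-2ikn})\rangle$. In the term with $\beta$, we may subtract $g(|u|^2+|v|^2)$ from the factor $g$, by (\ref{means}), and the difference is at most $2|u||v|$. The second inequality follows in the same way.

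Suppose, after a translation, that the block is supported in $(0,\ell)$. A \emph{regular solution with input} $U$ is a smooth solution on $\R^2$ such that $u=U(z-x)$ for $x\le0$, $v=0$ for $x\ge\ell$, and $w$ and all its derivatives decay faster than any power of $z$, uniformly for $x\in[0,\ell]$. The transmitted and reflected signals are defined by
\[
u=Y(z-x)\quad(x\ge\ell),\qquad v=R(z+x)\quad(x\le0).
\]
By (\ref{cons}), $\|Y\|_2^2+\|R\|_2^2=\|U\|_2^2$. Incidence from the right is incidence from the left on the mirrored block.

\begin{lemma}\label{reg}
For a fixed block, every $U\in\Sch$ has a regular solution. These solutions can be chosen so that all their decay bounds are uniform when $U$ ranges over a bounded subset of $\Sch$, and
\[
\sup|w|\le C\|U\|_\infty,\qquad \int_\R\!\int_0^\ell|w|^2\,dx\,dz\le C\|U\|_2^2 .
\]
The same is true for the linearized system.
\end{lemma}

The proof is in the Appendix, and we always use the solutions that it provides. Our next estimate shows that a weak grating reflects little, however large the accumulated phase $\int\beta$ may be.

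\begin{lemma}\label{weak}
If $K:=\|\kappa\|_1\le1/12$ and $\|\beta\|_\infty\|U\|_2^2\le1$, then for every $\theta_0$
\[
\|R\|_2\le20K\|U\|_2,\qquad \sup_{0\le x\le\ell,\ z-x\le\theta_0}|v|\le20K\sup_{\theta\le\theta_0}|U(\theta)| .
\]
Along a left-moving characteristic, $|v|$ grows by at most a factor $e$ across an interval on which $\kappa=0$.
\end{lemma}

\begin{proof}
Integrating (\ref{cons}) over the past of a characteristic within the block gives
\begin{equation}\label{flux}
2\int|v|^2dx\le\|U\|_2^2\ \text{ on right-moving ones},\qquad 2\int|u|^2dx\le\|U\|_2^2\ \text{ on left-moving ones}.
\end{equation}
The terms with $\beta$ in (\ref{exch}) therefore contribute a Gronwall factor of at most $e$. This proves the last assertion and gives
\[
|u(x,z)|\le e|U(z-x)|+2e\int_0^x|\kappa(y)||v(y,z-x+y)|\,dy,\qquad
|v(x,z)|\le2e\int_x^\ell|\kappa(y)||u(y,z+x-y)|\,dy .
\]
Let $a$ and $b$ be the suprema over $x$ of the $L^2_z$ norms of $u$ and $v$. Then $a\le e\|U\|_2+2eKb$ and $b\le2eKa$, so $b\le20K\|U\|_2$. The integrals involve no later value of the retarded time $z-x$. The same argument thus applies to suprema over $z-x\le\theta_0$.
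\end{proof}

\subsection{Phase Modulators}

A block with $\kappa=0$ multiplies the input by $e^{-iBg(|U|^2)}$, where $B=\int\beta$. To obtain other functions of the intensity, we alternate such sections with very weak gratings. Each grating lowers the intensity slightly, so large phases of alternating sign produce finite differences of $g$. Define
\[
\mathcal D=-\rho\,g(\rho)^2\frac{d}{d\rho},\qquad \mathcal G={\rm span}_\R\{\mathcal D^jg:\ j\ge0\}.
\]

\begin{lemma}\label{mod}
Let $G\in\mathcal G$, let $0<\delta\le1/12$, and let $\mathcal B\subset\Sch$ be bounded. There is a block with $\|\kappa\|_1\le\delta$ such that, for all $U\in\mathcal B$,
\[
\|\beta\|_\infty\|U\|_2^2\le1,\qquad \big\|Y-e^{-iG(|U|^2)}U\big\|_2\le\delta .
\]
\end{lemma}

\begin{proof}
\emph{One grating.} Fix $\kappa_0\in C_c^\infty(0,1)$ with $\kappa_0\ge0$ and $\int\kappa_0=1$. For $V\in\mathbb C$, consider on $0\le\xi\le1$ the stationary problem
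\begin{equation}\label{stat}
iu'=r\kappa_0\langle\chi_nF(u+ve^{-2ikn})\rangle,\qquad -iv'=r\kappa_0\langle\chi_nF(v+ue^{2ikn})\rangle,\qquad u(0)=V,\quad v(1)=0 .
\end{equation}
For small $r$ its integral form is a contraction, uniformly in $V$. Hence $H_r(V):=u(1)$ is smooth in $(r,V)$, commutes with phase rotations, and satisfies $|H_r(V)-V|\le C|r||V|$.

By (\ref{means}), $v=-ir\Gamma(\xi)F(V)+O(r^2)$ with $\Gamma(\xi)=\int_\xi^1\kappa_0$. Also $\langle\chi_nF(u+ve^{-2ikn})\rangle=dF(u)[v]+O(|v|^2)$. Using $dF(V)[iV]=iF(V)$ and $\int\kappa_0\Gamma=1/2$, we find
\begin{equation}\label{Hr}
H_r(V)=V-\tfrac12r^2g(|V|^2)^2V+O(r^3).
\end{equation}

\emph{Finite differences.} Put $Q_r\varphi=r^{-2}(\varphi\circ H_r-\varphi)$. If $\varphi$ is jointly smooth in $(r,V)$, then so is $Q_r\varphi$, by (\ref{Hr}). On functions of $\rho=|V|^2$, the operator $Q_0$ equals $\mathcal D$. Writing $G=\sum_{j=0}^Mb_j\mathcal D^jg$, we conclude that
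\[
\sum_{j=0}^Mb_jQ_r^j\big[g(|\cdot|^2)\big](V)=:\sum_{j=0}^MB_j(r)\,g\big(|H_r^j(V)|^2\big)\longrightarrow G(|V|^2)\qquad(r\to0),
\]
uniformly for bounded $V$. Here $H_r^j$ is the $j$th iterate. Now alternate the phase shifts $V\mapsto e^{-iB_jg(|V|^2)}V$, $j=0,\dots,M$, with $M$ applications of $H_r$. Applied pointwise to $U(\theta)$, this composition gives
\begin{equation}\label{ideal}
Y_r=\exp\Big(-i\sum_jB_j\,g(|H_r^j(U)|^2)\Big)H_r^M(U),
\end{equation}
which tends uniformly to $e^{-iG(|U|^2)}U$ as $r\to0$.

\emph{Realization by a block.} Fix a small $r>0$ with $Mr\le\delta$. For large $\Lambda$, take
\[
\kappa(x)=r\Lambda\sum_{j=1}^M\kappa_0\big(\Lambda(x-j\Lambda)\big).
\]
The gratings divide $(0,(M+1)\Lambda)$ into $M+1$ long sections. In section $j$, choose $\beta$ with integral $B_j$ and size $O(1/\Lambda)$. Then $\|\kappa\|_1=Mr$, and Lemma~\ref{weak} applies once $\Lambda$ is large.

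We claim that $Y\to Y_r$ as $\Lambda\to\infty$, uniformly for $U\in\mathcal B$ and $\theta=z-x\le\theta_0$, for each fixed $\theta_0$. We follow $u$ through the elements in order.

In a long section, (\ref{means}) and Taylor's formula give $\mathcal N_1=\beta F(u)+O(|\beta||v|^2)$. By (\ref{flux}), the last term has integral $O(1/\Lambda)$ along a characteristic. Since $\int|\beta|$ stays bounded, Gronwall's inequality shows that the section applies the intended phase shift with error $O(1/\Lambda)$.

At a grating, suppose that the incoming $u$ converges uniformly on $\theta\le\theta_0$ to the corresponding intermediate signal $V(\theta)$ of the composition. The derivative of $V$ is bounded. At the last grating the incoming $v$ is zero. At any other grating, it left the next grating at a retarded time no later than $\theta_0-\Lambda$. By Lemma~\ref{weak} it is at most $C\sup_{\theta\le\theta_0-\Lambda}|U|$, which tends to zero.

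Let $w^*$ solve (\ref{stat}) with $\xi=\Lambda(x-j\Lambda)$ and input $V(z-x)$. It satisfies (\ref{cme}) in the grating up to a bounded residual $2i\partial_\theta v^*$, and the grating has length $1/\Lambda$. Integration along characteristics gives
\[
\sup|w-w^*|\le o(1)+Cr\sup|w-w^*|,
\]
where the suprema are over the grating and $\theta\le\theta_0$. As $Cr<1/2$, the outgoing $u$ converges to $H_r(V)$. This proves the claim.

Finally, choose $\theta_0$ so that all $U\in\mathcal B$ have very small norm on $|\theta|>\theta_0$. Then choose $r$ small, and then $\Lambda$ large. On $|\theta|\le\theta_0$, the signal $Y$ is as close as we wish to $e^{-iG}U$. Since $\|Y\|_2\le\|U\|_2$, its norm outside this interval is small as well.
\end{proof}

\begin{lemma}\label{dense}
The derivatives $G'$, with $G\in\mathcal G$, are dense in $C([\rho_1,\rho_2])$ whenever $0<\rho_1<\rho_2$.
\end{lemma}

\begin{proof}
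The substitution $d\sigma=-d\rho/(\rho g^2)$ maps $(0,\infty)$ onto $\R$ and turns $\mathcal D$ into $d/d\sigma$. The function $y(\sigma)=g(\rho(\sigma))$ is real analytic and increases from $0$ to $1$. It suffices to show that the derivatives $y^{(j)}$, $j\ge1$, have dense span on each compact interval.

Suppose that a compactly supported measure $\mu$ annihilates all of them. The analytic function $a\mapsto\int y'(\sigma+a)\,d\mu(\sigma)$ has zero Taylor series, so it vanishes identically. Since $y'\in L^1$ and $\int y'=1$, the Fourier transform of $y'$ is nonzero near the origin. The entire function $\hat\mu$ must vanish there, and so $\mu=0$. The Hahn--Banach theorem completes the proof.
\end{proof}

\subsection{Filters}

We use the convention $U(\theta)=\int\hat U(\nu)e^{-i\nu\theta}d\nu$, and we write $\mathfrak t(\nu)U$ for the action of a Fourier multiplier. For $\beta=0$, the substitution $(u,v)=(\psi_1,i\psi_2)e^{-i\nu z}$ turns the linearized system into the defocusing Zakharov--Shabat problem
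\begin{equation}\label{zs}
\psi'=\begin{pmatrix}i\nu&\kappa\\ \bar\kappa&-i\nu\end{pmatrix}\psi .
\end{equation}
Its transmission and reflection coefficients satisfy $|\mathfrak t|^2=1-|\mathfrak r|^2$, and $|\mathfrak t|$ is the same from both sides. Let $H^{1,1}$ be the space of $L^2$ functions $h$ with $xh,h'\in L^2$. We use the following theorem~\cite{zhou,dz}: for complex potentials, the map $\kappa\mapsto\mathfrak r$ is a bijection from $H^{1,1}$ onto $\{\mathfrak r\in H^{1,1}:\|\mathfrak r\|_\infty<1\}$.

\begin{lemma}\label{filter}
Let $\mathfrak r_0\in C_c^\infty(\R)$ be real and even with $|\mathfrak r_0|<1$, and put $\mathcal T=1-\mathfrak r_0^2$. For any $\varepsilon,\Omega>0$ there is a block with $\beta=0$ such that $\sup_\nu\big||\mathfrak t(\nu)|^2-\mathcal T(\nu/\Omega)\big|\le\varepsilon$. For incidence from either side, its nonlinear output satisfies
\begin{equation}\label{lin}
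\|Y-\mathfrak t(\nu)U\|_2\le C\|U\|_\infty\|U\|_2 ,
\end{equation}
where $C$ depends only on the block.
\end{lemma}

\begin{proof}
Take the potential with reflection coefficient $\mathfrak r_0(\nu/\Omega)$. Conjugating the potential replaces $\mathfrak r(\nu)$ by $\overline{\mathfrak r(-\nu)}$, so injectivity shows that this potential is real. By the Volterra equations for (\ref{zs}), $\mathfrak t$ depends continuously on $\kappa\in L^1$, uniformly in $\nu$. We may therefore approximate the potential by a real $\kappa\in C_c^\infty$.

Let $w^0$ be the linear solution with input $U$. The difference $w-w^0$ solves the linear system with zero input and a source $O(|w|^3)$ inside the block. The conservation law with this source and Lemma~\ref{reg} give
\[
\|Y-\mathfrak t(\nu)U\|_2^2\le C\iint|w|^3|w-w^0|\le C\|U\|_\infty^2\|U\|_2^2 .\qedhere
\]
\end{proof}

\section{Propagation of a Wavepacket}

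We now prove Theorem~\ref{main}. The oligomer consists of a modulator at each end and a filter in the middle, separated by two equal linear gaps. The gaps spread the pulse, so that the filter acts linearly on it. Below, $\varepsilon\le1/12$, and $O(\varepsilon)$ involves only absolute constants. It suffices to obtain (\ref{law}) with an error of this form.

\subsection{Choice of the Oligomer}

\emph{Encoding.} For $U\in\K$, let $\mu_U$ be the image of the probability measure $\rho\,d\theta/\|U\|_2^2$ under $\theta\mapsto(\rho,|\rho'|)$. By admissibility it is carried by the open quadrant. It gives no mass to a line of constant $\rho$, because the points of a level set at which $\rho'\ne0$ are isolated. By dominated convergence it depends weakly continuously on $U$.

Compactness of $\K$ has two consequences. First, one compact rectangle in the open quadrant carries almost all the mass of every $\mu_U$. Second, by Dini's theorem for upper semicontinuous functions, sufficiently thin closed strips around finitely many lines of constant $\rho$ have uniformly small mass. We can therefore find $0<q_1<q_2$, finitely many disjoint compact intervals $\mathcal J_j\subset(0,\infty)$, and points $\rho_j\in\mathcal J_j$, such that the set $\mathcal Q=\bigcup_j\mathcal J_j\times[q_1,q_2]$ satisfies
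\[
\mu_U(\mathcal Q)\ge1-\varepsilon\quad(U\in\K),\qquad
|A_\pm(\rho,q)-A_\pm(\rho_j,q)|\le\varepsilon\quad(\rho\in\mathcal J_j,\ q_1\le q\le q_2).
\]

Choose numbers $\eta_j^\pm>0$ for which all the intervals $[\eta_j^\pm q_1,\eta_j^\pm q_2]$ are disjoint. A frequency in one of these intervals determines the direction of incidence, the index $j$ and the slope $q$. Hence there is a single function $\mathcal T=1-\mathfrak r_0^2$, as in Lemma~\ref{filter}, with
\[
|\mathcal T(\eta_j^\pm q)-A_\pm(\rho_j,q)|\le\varepsilon\qquad(q_1\le q\le q_2).
\]
By Lemma~\ref{dense}, we can choose $G_\pm\in\mathcal G$ with $G_\pm'$ so close to $\eta_j^\pm$ on each $\mathcal J_j$ that $|\mathcal T(G_\pm'(\rho)q)-A_\pm(\rho,q)|\le3\varepsilon$ on $\mathcal Q$. Since $\mathcal T$ is even,
\begin{equation}\label{enc}
\int\rho\,\mathcal T\big(G_\pm'(\rho)\rho'\big)\,d\theta=\int\rho\,A_\pm(\rho,|\rho'|)\,d\theta+O(\varepsilon)\|U\|_2^2 .
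\end{equation}

\emph{Frequency scale.} Put $W_\pm=e^{-i\Omega G_\pm(\rho)}U$, and write $\mathfrak r_0(\nu)^2=\int\varphi(y)e^{i\nu y}dy$ with $\varphi\in\Sch$. As $\Omega\to\infty$,
\[
\big(W_\pm,\mathfrak r_0(\nu/\Omega)^2W_\pm\big)=\iint\varphi(y)\,\overline{W_\pm(\theta)}\,W_\pm(\theta-y/\Omega)\,dy\,d\theta
\longrightarrow\int\rho\,\mathfrak r_0\big(G_\pm'(\rho)\rho'\big)^2d\theta ,
\]
uniformly on $\K$, by Taylor expansion of the phase. We fix $\Omega$ so large that, in view of (\ref{enc}),
\begin{equation}\label{semi}
\big(W_\pm,\mathcal T(\nu/\Omega)W_\pm\big)=\int\rho\,A_\pm(\rho,|\rho'|)\,d\theta+O(\varepsilon)\|U\|_2^2 .
\end{equation}

\emph{Assembly.} Take the filter from Lemma~\ref{filter}. Take modulators $\mathcal M_\pm$ from Lemma~\ref{mod}, with $G=\Omega G_\pm$, $\mathcal B=\K$ and $\delta=\varepsilon\min(1,\min_\K\|U\|_2)$. Let $L=\lfloor\lambda s^p\rfloor$, with $\lambda$ chosen below. Place $\mathcal M_+$ at site $0$, the filter at site $L$, and the mirror image of $\mathcal M_-$ at site $2L=N+1$. The size bounds in the theorem follow from (\ref{block}). Mirroring the oligomer exchanges the roles of the two signs, so it suffices to treat incidence from the left.

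Crossing a gap will act on a signal by the unitary multiplier
\[
D_\lambda=\exp\Big(-i\lambda\frac{\omega^{(p)}(k)}{p!\,c}\,\nu^p\Big).
\]
Its convolution kernel is a Fresnel or an Airy function, so $\|D_\lambda V\|_\infty\le C\lambda^{-1/p}\|V\|_1$. Define the transmitted and reflected signals of four collisions as follows:
\begin{equation}\label{coll}
\begin{array}{lll}
U&\text{on }\mathcal M_+\text{ from the left}&\longmapsto(Y_1,R_1),\\
D_\lambda Y_1&\text{on the filter from the left}&\longmapsto(Y_2,R_2),\\
D_\lambda Y_2&\text{on the mirrored }\mathcal M_-\text{ from the left}&\longmapsto(Y_3,R_3),\\
D_\lambda R_2&\text{on }\mathcal M_+\text{ from the right}&\longmapsto(Y_4,R_4).
\end{array}
\end{equation}

By Lemma~\ref{reg}, the signals $Y_1$ form a bounded subset of $\Sch$ that does not depend on $\lambda$. Using (\ref{lin}), we fix $\lambda$ so large that $\|Y_2-\mathfrak t(\nu)D_\lambda Y_1\|_2\le\varepsilon\|U\|_2$ for all $U\in\K$, and likewise for incidence from the right. We also have $\|Y_1-W_+\|_2\le\varepsilon\|U\|_2$, and $D_\lambda$ commutes with $\mathfrak t(\nu)$. Therefore $\|Y_2\|_2^2$ equals the left side of (\ref{semi}) up to $O(\varepsilon)\|U\|_2^2$.

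The last two inputs in (\ref{coll}) have norm at most $\|U\|_2$, so Lemma~\ref{weak} applies to them. We obtain
\begin{equation}\label{count}
\|R_3\|_2+\|R_4\|_2\le40\varepsilon\|U\|_2,\qquad
\|Y_3\|_2^2=\int\rho\,A_+(\rho,|\rho'|)\,d\theta+O(\varepsilon)\|U\|_2^2 .
\end{equation}
Every parameter except $s$ is now fixed.

\subsection{Dynamics on the Lattice}

It remains to show that Eq.~(\ref{dnls}) follows the scheme (\ref{coll}). We use the norm $\|\phi\|_s^2=s^{-1}\sum_n|\phi_n|^2$, for which $\|\phi(0)\|_s\to\|U\|_2$. All signals in (\ref{coll}) lie in a bounded subset of $\Sch$. The estimates below, including the terms $o(1)$ as $s\to\infty$, are thus uniform in $U\in\K$.

\emph{Error estimates.} Suppose that $\Psi$ solves (\ref{dnls}) with residual $\mathcal E$. Write
\[
F(\phi)-F(\Psi)=g(|\phi|^2)(\phi-\Psi)+\big[g(|\phi|^2)-g(|\Psi|^2)\big]\Psi .
\]
The first term acts as a real potential and does not change the norm of $\phi-\Psi$. The bracket is at most $|\phi-\Psi|$ in modulus. Hence
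\begin{equation}\label{gron}
\frac d{dt}\|\phi-\Psi\|_s\le\sup_n|\gamma_n\Psi_n|\;\|\phi-\Psi\|_s+\|\mathcal E\|_s .
\end{equation}
If instead $\Psi$ solves the free equation, with all $\gamma_n=0$, the same reasoning gives
\begin{equation}\label{free}
\frac d{dt}\|\phi-\Psi\|_s\le\|\gamma\Psi\|_s .
\end{equation}

\emph{Free packets.} Let $\vartheta\in C_c^\infty(\R)$ equal $1$ near the origin. The free packet with signal $V$, centered at site $m$ at time $t_0$, is
\[
P_n(t)=\int\vartheta(\nu/\sqrt s)\,\hat V(\nu)\,e^{\pm i(k+\nu/s)(n-m)-i\omega(k+\nu/s)(t-t_0)}\,d\nu ,
\]
where the sign gives its direction. It has the following properties.
\begin{enumerate}
\item[(i)] For $|t-t_0|\le s^{3/2}$, it differs by $o(1)$ in $\|\cdot\|_s$ from the carrier wave times $V\big((c(t-t_0)\mp(n-m))/s\big)$.
\item[(ii)] Up to a constant phase and an error $o(1)$ in $\|\cdot\|_s$, it equals the packet with signal $D_\lambda V$ centered at $m\pm L$ at time $t_0+L/c$.
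\item[(iii)] Put $\Delta=|n-m\mp c(t-t_0)|$. For every $a$, we have $|P_n(t)|\le C_a(1+\Delta/s)^{-a}$, provided that $|t-t_0|\le Cs^p$ or $\Delta\ge c|t-t_0|/2$.
\end{enumerate}
The first two follow from Taylor expansion of $\omega$ and Parseval's identity. The third follows from repeated integration by parts in $\nu$. When $|t-t_0|\le Cs^p$, the nonlinear part of the phase has polynomially bounded derivatives, uniformly in $s$. When $\Delta\ge c|t-t_0|/2$, the derivative of the full phase is at least $\Delta/2s$ in modulus, and its higher derivatives are $O(\Delta/s)$.

\emph{Collisions.} The collision times are $t_1=d/c$, $t_2=t_1+L/c$ and $t_3=t_2+L/c$. The last two collisions in (\ref{coll}) both occur at $t_3$, at opposite ends of the oligomer. The collision windows are $[0,t_1+s^{3/2}]$ and $|t-t_j|\le s^{3/2}$ for $j=2,3$.

Outside the windows, let $\Psi$ be the sum of the free packets produced so far that have not yet undergone their next collision. Inside a window, replace each colliding packet by the regular solution for its block, with a corrector that we now describe. We count $n$ and $t$ from the site and time of the collision. Constant phases are immaterial, since each block receives only one packet in a given window.

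Expand in the angle $\alpha$,
\[
\Big(\beta+\kappa\,\frac{\cos2\alpha}{\langle\cos^22kn\rangle}\Big)F(ue^{i\alpha}+ve^{-i\alpha})=\sum_{j\in\mathbb Z}F_j(x,z)\,e^{ij\alpha}.
\]
The $F_j$ are supported in the block. Together with their derivatives, they decay faster than any power of $j$ and $z$. At $\alpha=kn$, the terms with $e^{ijk}=e^{\pm ik}$ add up to $\mathcal N_1e^{ikn}+\mathcal N_2e^{-ikn}$. For all other $j$ we have $\cos jk\ne\cos k$. For fixed $J$, we use the approximation
\begin{equation}\label{corr}
e^{-i\omega t}\Bigg[ue^{ikn}+ve^{-ikn}+\frac cs\sum_{\substack{|j|\le J\\ \cos jk\ne\cos k}}\frac{F_j\,e^{ijkn}}{2\cos jk-2\cos k}\Bigg].
\end{equation}
On substitution in (\ref{dnls}), the terms of order $1/s$ cancel by (\ref{cme}) and the choice of corrector, except for the nonresonant harmonics with $|j|>J$. The Taylor remainder for $u$ and $v$ is $O(s^{-2})$ in $\|\cdot\|_s$. The remaining terms from the corrector are $O_J(s^{-2})$ and decay rapidly in $z$. Integrating over a window, we find
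\[
\int\|\mathcal E\|_s\,dt\le\frac CJ+\frac{C_J}{s}+C\,\frac{d+s^{3/2}}{s^2}+o(1),\qquad
\int\sup_n|\gamma_n\Psi_n|\,dt\le C+o(1),
\]
with $C$ independent of $J$. The second bound uses the decay in Lemma~\ref{reg}.

Until the time $t_*=t_3+s^{3/2}$, every packet that is not colliding with a given block stays at a distance of at least a constant times $s^{3/2}$ from it. By (iii) and Lemma~\ref{reg}, its effect there is smaller than any power of $1/s$. At the ends of the windows, $\Psi$ jumps by $o(1)$, by (i), (ii) and Lemma~\ref{reg}. The initial error is also $o(1)$, because $d/s\to\infty$.

We apply (\ref{gron}) in the windows and (\ref{free}) between them. Letting first $s\to\infty$ and then $J\to\infty$, we conclude that $\phi(t_*)$ is within $o(1)$ of the sum of five free packets, with signals $R_1$, $Y_3$, $Y_4$, $R_3$ and $R_4$.

\emph{Later times.} Let $\Psi^{\rm out}$ be the sum of the first three of these packets. The packet $Y_3$ moves away from the oligomer to the right, while $R_1$ and $Y_4$ move away to the left. By (iii), $\int_{t_*}^\infty\|\gamma\Psi^{\rm out}\|_s\,dt=o(1)$. Equations (\ref{free}) and (\ref{count}) therefore give
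\[
\sup_{t\ge t_*}\|\phi(t)-\Psi^{\rm out}(t)\|_s\le40\varepsilon\|U\|_2+o(1).
\]
Again by (iii), and uniformly for $t\ge t_*$, the restriction of $\Psi^{\rm out}$ to $n>N$ differs by $o(1)$ from the whole packet $Y_3$. Thus
\[
\tau_+(t)=\frac{\|Y_3\|_2^2}{\|U\|_2^2}+O(\varepsilon)+o(1)\qquad(t\ge t_*).
\]
Since $t_*=O(s^p)$, this and (\ref{count}) prove Theorem~\ref{main}. \qed

The Gronwall factor in this argument is independent of $s$. The conclusion therefore survives arbitrary $\ell^2$ perturbations of the initial data whose relative size is below a threshold independent of $s$.

\section{Conclusions}

We have shown that the saturable chain places no restriction, up to arbitrarily small errors, on the two transmission curves of broad Gaussian wavepackets over a compact amplitude window. One can obtain an almost ideal diode, a diode whose polarity reverses at chosen amplitudes, or any other pair of continuous responses. For general pulse shapes, any continuous transmission law in the local intensity and the modulus of its slope can be prescribed, separately in each direction.

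These devices are not isolators in the strict sense~\cite{fernandes}. We send in one pulse at a time, and the time reverse of an output is a strongly chirped signal that lies outside the prescribed family.

Several questions remain open. Our oligomers have length of order $s^p$, and the constants, which come partly from a density argument, are not explicit. It would be useful to know how many sites a given accuracy requires, and how well the dimers and trimers of~\cite{law} can perform. It is also natural to ask whether an analogous freedom exists for dynamically stable plane waves, or for wavepackets only a few sites wide.

\appendix
\section{Proof of Lemma~\ref{reg}}

Suppose first that $U$ vanishes near $-\infty$. We solve the Cauchy problem from a time before the signal reaches the block. The solution is global and smooth, since $\mathcal N$ is smooth and globally Lipschitz. The bounds below depend on $U$ only through its Schwartz seminorms. The general case then follows by cutting off $U$ and applying the Arzel\`a--Ascoli theorem.

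\emph{Local decay.} We use a sideways energy estimate, a device familiar from one-dimensional control theory~\cite{zuazua}. Put $E(z)=\int_0^\ell|w|^2dx$, $Z=2\ell+1$, and
\[
S(x)=\int_{\ell-x}^{\ell+1+x}|w(x,z)|^2dz .
\]
By (\ref{cme}), $\partial_x|w|^2=-\partial_z(|u|^2-|v|^2)+O(|w|^2)$. The boundary terms in $S'$ add up to $2|v|^2$ at the upper limit plus $2|u|^2$ at the lower limit. Hence $S'\ge-CS$, and $S(x)\le CS(\ell)$ on $[0,\ell]$. Since $v(\ell,z)=0$, this yields
\begin{equation}\label{obs}
\int_\ell^{\ell+1}E(z)\,dz\le C\int_0^Z|u(\ell,z)|^2dz .
\end{equation}
Summing time translates of (\ref{obs}) gives $\int_\R E\,dz\le C\|U\|_2^2$.

Let $H=\int_0^Z|U|^2$. By (\ref{cons}), the integral on the right of (\ref{obs}) is at most $E(0)-E(Z)+H$. Also $E(Z)\le E(z)+H$ for $0\le z\le Z$. It follows that
\[
E(Z)\le\frac{C}{1+C}\,E(0)+H .
\]
Iterating over time translates, we find $\mu_0>0$ such that
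\[
E(z)^{1/2}\le C\sup_{z'\le z}e^{-\mu_0(z-z')}|U(z')| .
\]
The argument applies equally to the linear system. If that system has a source $h$ in the block, Duhamel's formula gives the same bound with $|U|+\sup_x|h|$ in place of $|U|$, after decreasing $\mu_0$.

\emph{Pointwise decay.} Consider the right-moving characteristic ending at $(x,z)$. Integrate the conservation law over the part of $[0,\ell]\times[z-\ell,z]$ in its past. This bounds $\int|v|^2dx$ along the characteristic by $E(z-\ell)+\int_{z-\ell}^z|U|^2$, plus $2\iint|w||h|$ if there is a source. Along the same characteristic, the derivative of $|u|$ is at most $C|u|+C|v|+|h|$. The Cauchy--Schwarz and Gronwall inequalities then bound $|u(x,z)|$. We treat $v$ in the same way and obtain
\begin{equation}\label{pt}
\sup_{0\le x\le\ell}|w(x,z)|\le C\sup_{z'\le z}e^{-\mu_0(z-z')}\Big(|U(z')|+\sup_x|h(x,z')|\Big),
\end{equation}
where $h=0$ in the nonlinear case. This proves the bound on $\sup|w|$ and the rapid decay of $w$.

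\emph{Derivatives.} Let $M_j(z)=\sup_{0\le x\le\ell}|\partial_z^jw|$, and assume that $M_0,\dots,M_{j-1}$ decay rapidly. The function $\partial_z^jw$ solves the \emph{linear} system with input $U^{(j)}$ and a source bounded by $CM_0^2M_j+b(z)$. Here $b$ is a sum of products of lower derivatives, so it decays rapidly.

Fix an exponent $a$, and multiply (\ref{pt}) for $\partial_z^jw$ by $(1+|z|)^a$. Choose $Z_1$ so large that the term containing $M_0^2M_j$ can be absorbed on the left for $|z|\ge Z_1$. This first bounds $(1+|z|)^aM_j$ for $z\le-Z_1$. Gronwall's inequality along characteristics extends the bound to $[-Z_1,Z_1]$, and absorption then extends it to $z\ge Z_1$. The absorption is legitimate because the weighted suprema over every half-line $(-\infty,z]$ are finite.

By induction, all $z$-derivatives decay rapidly. Equation (\ref{cme}) gives the same conclusion for the $x$-derivatives. \qed

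\end{document}
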